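\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TCov}{TCov}
\DeclareMathOperator{\LCov}{LCov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}

\title{A Multicover Approximation of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multicover bifiltration of $n$ points in $\R^d$ records, for every $r$ and $k$, the region covered by at least $k$ of the balls of radius $r$ around the points. Alonso gave a $(1+\epsilon)$-approximation of it whose size is linear in $n$ but exponential in $\epsilon^{-d}$. We construct one with $O(n\epsilon^{-d})$ simplices, for fixed $d$ and any norm, and prove that this is optimal whenever $n\geq1/\epsilon$. It can be computed in time within polylogarithmic factors of this bound, regardless of the spread. The lower bound also shows that the known exact Euclidean models, of size $O(n^{d+1})$, are optimal. For the subdivision Rips bifiltration of a doubling metric, in contrast, exponential dependence on $1/\epsilon$ is unavoidable.
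\end{abstract}

\maketitle

\section{Introduction}

We determine how large a simplicial approximation of the multicover bifiltration has to be. Let $X$ be a set of $n$ points in $\R^d$, fix a norm, and write $B(p,r)$ for the closed ball of radius $r$ around $p$. The \emph{$k$-cover} at scale $r\geq0$ is
\[
  \Cov(r,k)\coloneqq\{p\in\R^d : |X\cap B(p,r)|\geq k\}.
\]
These sets grow with $r$ and shrink with $k$, and together they form the \emph{multicover bifiltration}.

In the Euclidean case there are exact simplicial models of size $O(n^{d+1})$~\cite{CKLO}. Alonso~\cite{Alonso} showed that a multiplicative error of $1+\epsilon$ in the scale brings the size down to linear in $n$, for any norm. His construction takes time $O(n\log\Delta)$ for fixed $\epsilon$, where $\Delta$ is the ratio of the largest to the smallest distance in $X$. Its simplices, however, are chains of subsets of neighborhoods with $O(\epsilon^{-d})$ points, so the resulting size bound is $n\,2^{O(\epsilon^{-d}\log(2/\epsilon))}$.

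We introduce a simplicial bifiltration, the \emph{tile nerve} (Definition~\ref{def:nerve}). For every $d\geq1$, every norm and every $0<\epsilon\leq1$, it is a $(1+\epsilon)$-approximation of the multicover (Theorem~\ref{thm:approx}) with
\[
  O(n\epsilon^{-d})
\]
simplices, each born at a single grade (Theorem~\ref{thm:size}). It can be computed in time $O(n\epsilon^{-d}(\log n+\log^3(2/\epsilon)))$ (Theorem~\ref{thm:time}). Here and below, implicit constants depend only on $d$.

Conversely, for every norm there are sets of $n$ points for which every $(1+\epsilon)$-approximation has size $\Omega(n\min\{n,1/\epsilon\}^d)$ (Theorem~\ref{thm:lower}). The optimal size is therefore $\Theta(n\epsilon^{-d})$ for all $n\geq1/\epsilon$. For Euclidean point sets in general position, the exact models of~\cite{CKLO} match the lower bound in the remaining range, and the optimal size is
\[
  \Theta\bigl(n\min\{n,1/\epsilon\}^d\bigr)
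  \qquad\text{for all $n$ and $0<\epsilon\leq1$.}
\]
For other norms we do not determine the optimal size when $n<1/\epsilon$.

Our construction uses that $\Cov(r,k)$ is a sublevel set of the distance to the $k$th nearest point of $X$. We approximate these $n$ functions by affine functions on the cubes of $n$ meshes, and let consecutive values of $k$ share a cube whenever they can. Three facts keep the total small. A well-isolated cluster has contractible or empty $k$-covers until it meets the other points, which leaves only $O(n)$ combinations of a location and a scale to be meshed. Where few points are involved, each distance function is a difference of convex functions with small Lipschitz constant, so it is almost affine on most cubes. Finally, few locations involve many points that are not tightly grouped.

\subsection{Motivation and related work}

The $1$-cover is the union of balls that underlies \v{C}ech persistent homology. It is sensitive to outliers, and the second parameter removes this sensitivity without requiring a choice of density threshold~\cite{BLstab}. Sheehy~\cite{SheehyNerve} gave a simplicial model of exponential size. The models of Corbet, Kerber, Lesnick and Osang~\cite{CKLO} build on the rhomboid tiling of Edelsbrunner and Osang~\cite{EO}.

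\runin{Sparsification} Linear-size approximations go back to Sheehy~\cite{SheehyRips} and were given a geometric form by Cavanna, Jahanseir and Sheehy~\cite{CJS}. Buchet, Dornelas and Kerber~\cite{BDK} obtained linear size for the multicover when $k$ is bounded. Alonso~\cite{Alonso} removed that restriction, and his is to our knowledge the best previous bound for the full bifiltration. Other approaches relax the guarantee. The core bifiltration~\cite{Core} allows a constant factor in the scale, and Kolbe and Mayr~\cite{KM} allow additive errors in both parameters.

\runin{Meshes} For $k=1$, Hudson, Miller, Oudot and Sheehy~\cite{HMOS} approximated the union of balls on a mesh. Choudhary, Kerber and Raghvendra~\cite{CKR} reached size $n\epsilon^{-O(d)}$ with nerves of cubes, using well-separated pairs to remove the spread. We use both ideas, as well as the balanced quadtrees of~\cite{BEG}. Har-Peled and Kumar~\cite{HK} approximated the distance to the $k$th nearest point by a subdivision of space, for one value of $k$ at a time. Gaining convexity by summing sorted distances is familiar from the distance to a measure~\cite{CCM}.

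\runin{Lower bounds} Lower bounds obtained by counting persistent features appear in the work of Lesnick and McCabe~\cite{LM} and McCabe~\cite{McCabe}, for Rips-type constructions. We adapt their argument so that the contributions of different orders $k$ add up. It seems not to have been known whether the exact bound $O(n^{d+1})$ is optimal; see~\cite[Section~1.1]{McCabe}.

\runin{General metric spaces} The subdivision Rips bifiltration of a doubling metric has approximations with skeleta of polynomial size~\cite{LMdoubling}, and in fact approximations of linear size~\cite{Alonso}. Section~\ref{sec:rips} shows that in doubling dimension $d$ a factor $2^{\Omega(\epsilon^{-d})}$ is necessary. Our upper bound thus has no analogue there.

\section{A tiled multicover bifiltration}

By Auerbach's lemma we may choose coordinates in which
\[
  \norm{p}_\infty/d\leq\norm{p}\leq\norm{p}_\infty .
\]
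A \emph{dyadic cube} is a set $Q=\ell(z+[0,1]^d)$, with $z\in\mathbb Z^d$ and side $\ell=\ell(Q)$ a power of two. Its center is $c_Q$, and $\kappa Q$ is the concentric cube of side $\kappa\ell$. When we distribute points among dyadic cubes, we regard the cubes as half-open. Distances to cubes and Lipschitz constants refer to $\norm{\cdot}_\infty$. We fix $0<\epsilon\leq1$ and let $\delta$ be the largest power of two with $\delta\leq\epsilon/100$.

\subsection{Clusters}

A well-separated pair decomposition~\cite{CK} gives, in time $O(n\log n)$, a graph $E$ on $X$ with $O(n)$ edges and the following property. For all distinct $x,y\in X$ there is an edge $x'y'$ with $\norm{x-x'},\norm{y-y'}\leq\norm{x-y}/10$. By induction on the distance, $x$ and $y$ are joined in $E$ by a path of length at most $2\norm{x-y}$.

For nonempty $A\subset X$, let $D_A$ be its diameter in $\norm{\cdot}_\infty$. If $A\neq X$, let $\beta_A$ be one fifth of the length of the shortest edge of $E$ leaving $A$. Then, with distances in $\norm{\cdot}$,
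\begin{equation}\label{eq:sep}
  2\beta_A<\dist(A,X\setminus A)\leq5\beta_A .
\end{equation}

\begin{definition}
A nonempty set $A\subset X$ is a \emph{cluster} if $A=X$ or $\beta_A\geq100dD_A$.
\end{definition}

Singletons are clusters. If two clusters overlapped without being nested, then by~\eqref{eq:sep} each would have larger diameter than the other. Hence the clusters form a tree with fewer than $2n$ nodes, and the children of a cluster with at least two points partition it. We fix a point $x_A$ in each cluster $A$.

Let $A$ be a cluster with $|A|\geq2$. For $x\in A$, put $\beta(x)\coloneqq\beta_{A'}$, where $A'$ is the child of $A$ containing $x$. If $x$ and $y$ lie in different children, then $\beta(x),\beta(y)<\norm{x-y}/2$. So for all $x,y\in A$,
\begin{equation}\label{eq:beta}
  0<\beta(x)\leq D_A,\qquad|\beta(x)-\beta(y)|\leq\norm{x-y}.
\end{equation}
Between the scales $\beta(x)$ and $D_A$, the distances from $x$ have no long gaps:

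\begin{lemma}\label{lem:gap}
If $x\in A$ and $\beta(x)\leq R\leq D_A$, then some $y\in X$ satisfies $R/(200d^2)\leq\norm{x-y}\leq6R$.
\end{lemma}
\begin{proof}
Suppose not, and let $Y\coloneqq\{y\in X:\norm{x-y}<R/(200d^2)\}$. Then $D_Y\leq R/(100d)<D_A$ and $\dist(Y,X\setminus Y)\geq5R$. By~\eqref{eq:sep}, $Y$ is a cluster, and so it lies in the child $A'$ of $A$ containing $x$. But some point outside $A'$ is within $D_{A'}+5\beta_{A'}\leq6R$ of $x$, a contradiction.
\end{proof}

\subsection{Meshes}\label{sec:mesh}

We keep $A$ fixed and mostly omit it from the notation. For $x\in A$ let
\[
  u_x(p)\coloneqq\max\{\norm{p-x},\beta(x)\},
\]
and for $1\leq k\leq|A|$ let $F_k(p)$ be the $k$th smallest of the values $u_x(p)$. The $u_x$ are convex, the $u_x$ and $F_k$ are $1$-Lipschitz, and $|u_x-u_y|\leq\norm{x-y}$ by~\eqref{eq:beta}. We also fix any functions $G_1\leq\dots\leq G_{|A|}$ with
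\[
  F_k\leq G_k\leq(1+\delta)F_k .
\]
The reader may take $G_k=F_k$ until Section~\ref{sec:computation}.

Let $\ell_A$ be the power of two with $2dD_A\leq\ell_A<4dD_A$. Take a dyadic cube $Q$ of side $\ell_A$ containing $x_A$, and put $\Omega_A\coloneqq3Q$. This set contains $B(x,D_A)$ for all $x\in A$, and on it $F_k\leq3\ell_A$ and $G_k\leq4\ell_A$. The $3^d$ dyadic cubes of side $\ell_A$ in $\Omega_A$ are the \emph{roots}. The \emph{cubes of $A$} are the roots and their dyadic descendants.

\begin{definition}
Let $Q$ be a cube of $A$, of side $\ell$. A \emph{band} of $Q$ is a maximal interval $[a,b]$ of indices $k$ on which $\lfloor\log_{1+\delta}G_k(c_Q)\rfloor$ is constant. Write $\rho\coloneqq G_a(c_Q)$. The band is \emph{flat} if $\rho\geq30\ell$ and there is an affine function $g$, called a \emph{label}, with
\[
  g\leq G_a\quad\text{and}\quad G_b\leq g+15\delta\rho\quad\text{on }Q .
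\]
Otherwise it is \emph{rough}.
\end{definition}

For a function $f$ and a cube $Q$, let $\dev(f,Q)$ be the infimum of $\sup_Q|f-g|$ over affine functions $g$.

\begin{lemma}\label{lem:band}
With the notation above:
\begin{enumerate}
\item A label satisfies $F_k/(1+\epsilon)\leq g\leq(1+\epsilon)F_k$ on $Q$, for all $k\in[a,b]$.
\item If $\rho\geq30\ell$ and $\dev(F_a,Q),\dev(F_b,Q)<\delta\rho$, the band is flat.
\item A rough band has $\rho<\ell/\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho\geq30\ell$, then $\rho/2\leq F_k\leq2\rho$ on $Q$ for $k\in[a,b]$. A label therefore satisfies $(1-30\delta)F_k\leq g\leq(1+\delta)F_k$, which gives (1).

For (2), let $g_a,g_b$ be affine and within $\delta\rho$ of $F_a,F_b$ on $Q$, and put $f=g_b-g_a$. We have $f\geq-2\delta\rho$ on $Q$. Also $f(c_Q)\leq4\delta\rho$, since $F_a(c_Q)$ and $F_b(c_Q)$ lie in $[(1-\delta)\rho,(1+\delta)\rho]$. Hence $f(p)=2f(c_Q)-f(2c_Q-p)\leq10\delta\rho$ on $Q$. It follows that $G_b\leq F_b+2\delta\rho\leq g_a+13\delta\rho$, so $g_a-\delta\rho$ is a label.

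Part (3) follows from (2), because $\dev(F_k,Q)\leq\ell/2$.
\end{proof}

A \emph{cell over $Q$} is a set $Z=Q\times[h,h+\ell)\subset\R^{d+1}$, where $\ell=\ell(Q)$ is its \emph{side} and its \emph{height} $h$ is a nonnegative multiple of $\ell$. It carries the interval of indices
\[
  I(Z)\coloneqq\{k:h\leq G_k(c_Q)<h+\ell\}.
\]
The cell is a \emph{seed} if $I(Z)$ meets a rough band of $Q$. Let $\cZ_A$ be the smallest family of cells that contains the seeds and that, with any cell $Z$ of side $\ell<\ell_A$, contains all cells of side $2\ell$ at distance at most $5\ell$ from $Z$. By Lemma~\ref{lem:band}(3) and induction, every $Z\in\cZ_A$ satisfies
\begin{gather}
  h+\ell\leq2\ell/\delta,\label{eq:height}\\
  \text{some seed of side at most $\ell$ lies entirely within $6\ell$ of $Z$.}\label{eq:seed}
\end{gather}
Seeds have side greater than $\delta\min_x\beta(x)$, so $\cZ_A$ is finite.

Let $S(Q)$ be the union of the intervals $I(Z)$ for $Z\in\cZ_A$ over $Q$. These are the indices for which $Q$ will be subdivided. The \emph{mesh} $K_k$ consists of the non-root cubes $Q$ such that $k\notin S(Q)$ and $k\in S(P)$, where $P$ is the parent of $Q$.

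\begin{lemma}\label{lem:balance}
The cubes of $K_k$ cover $\Omega_A$ and have disjoint interiors. The sides of two of them that meet differ by a factor of at most $2$.
\end{lemma}
\begin{proof}
Let $k\in S(Q)$, and let $P$ be a cube of $A$ of side $2\ell(Q)=2\ell$ that meets $Q$. We claim that $k\in S(P)$. We have $\norm{c_P-c_Q}_\infty\leq3\ell/2$, and by~\eqref{eq:height} $F_k\leq3\ell/\delta$ at both centers. So $|G_k(c_P)-G_k(c_Q)|\leq3\ell/2+3\ell\leq5\ell$. The cell over $P$ that carries $k$ therefore belongs to $\cZ_A$, which proves the claim.

In particular the property $k\in S(Q)$ passes to parents. It holds for the roots, whose bands are all rough, and fails for all small cubes. This gives the first statement. Suppose that $Q,Q'\in K_k$ meet and $\ell(Q')\geq4\ell(Q)$. The parent of $Q$ meets a cube $P\subset Q'$ of side $4\ell(Q)$. Then $k\in S(P)\subset S(Q')$, a contradiction.
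\end{proof}

\subsection{The tiled multicover}

\begin{definition}
A \emph{tile} of $A$ is a triple $(Q,[a,b],g)$. Here $[a,b]$ is a maximal interval of indices $k$ that lie in one band of $Q$ and satisfy $Q\in K_k$, and $g$ is a chosen label of that band.
\end{definition}

The band is flat because rough bands lie in $S(Q)$. For a singleton cluster $A=\{x\}$ we put $\Omega_A=\{x\}$ and $F_1=0$, with the single tile $(\{x\},[1,1],0)$.

We stack the indices along an extra coordinate $t$ and keep different clusters apart with linearly independent vectors $e_A$. A tile $(Q,[a,b],g)$ of $A$ has, at grade $(r,k)$, the \emph{piece}
\[
  \{(p,t,e_A):p\in Q,\ g(p)\leq r,\ \max\{a-1,k\}\leq t\leq b\}.
\]
Each cluster $A\neq X$, with parent $\hat A$, also has a \emph{bridge}. Its piece at $(r,k)$ is the segment from $(x_A,|A|,e_A)$ to $(x_A,|A|,e_{\hat A})$ if $r\geq\beta_A$ and $k\leq|A|$, and is empty otherwise. All pieces are compact and convex, grow with $r$ and shrink with $k$. Different bridges are disjoint.

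\begin{definition}
The \emph{tiled multicover} $\TCov(r,k)$ is the union of the pieces of all tiles and bridges. The \emph{layered multicover} $\LCov(r,k)$ is the union of the pieces of all bridges and of the sets
\[
  L_A(r,k)\coloneqq\{(p,t,e_A):p\in\Omega_A,\ k\leq t\leq|A|,\ F^A_{\lceil t\rceil}(p)\leq r\},
\]
where the superscript indicates the cluster.
\end{definition}

\begin{theorem}\label{thm:sandwich}
For all $r$ and $k$,
\[
  \LCov(r,k)\subset\TCov((1+\epsilon)r,k)\quad\text{and}\quad\TCov(r,k)\subset\LCov((1+\epsilon)r,k).
\]
\end{theorem}
\begin{proof}
Let $(p,t,e_A)\in L_A(r,k)$. Some tile has $p\in Q$ and $\lceil t\rceil\in[a,b]$. Then $a-1\leq t\leq b$, and $g(p)\leq(1+\epsilon)r$ by Lemma~\ref{lem:band}(1). Conversely, a point in the piece of a tile at $(r,k)$ satisfies $F_{\lceil t\rceil}(p)\leq F_b(p)\leq(1+\epsilon)g(p)\leq(1+\epsilon)r$.
\end{proof}

\section{An equivalent simplicial bifiltration}

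\subsection{Approximations and their size}

We regard a bifiltration as a diagram of spaces indexed by grades $(r,k)$, where $(r,k)\leq(r',k')$ means $r\leq r'$ and $k\geq k'$. Two bifiltrations are \emph{weakly equivalent} if they are connected by a zigzag of natural maps that are weak homotopy equivalences at each grade. They are \emph{$c$-interleaved} if there are natural maps in both directions, from grade $(r,k)$ to grade $(cr,k)$, whose composites are the structure maps. Each is a \emph{$c$-approximation} of the other if they are weakly equivalent to $c$-interleaved bifiltrations~\cite{BLuniv,LMdoubling}. This is also the notion used in~\cite{Alonso}.

In the simplicial bifiltrations we consider, each simplex is present exactly at or above finitely many minimal grades, its \emph{critical grades}. The \emph{size} is the number of pairs of a simplex and one of its critical grades, as in~\cite{LM}.

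\subsection{The tile nerve}

\begin{definition}\label{def:nerve}
The \emph{tile nerve} $\cN(r,k)$ is the simplicial complex of all nonempty sets of tiles and bridges whose pieces at $(r,k)$ have a common point.
\end{definition}

Every simplex has exactly one critical grade. Tiles $(Q_i,[a_i,b_i],g_i)$ eventually span a simplex if and only if they belong to one cluster and the boxes $Q_i\times[a_i-1,b_i]$ have a common point. The critical grade is then
\begin{equation}\label{eq:grade}
  \Bigl(\min_{p\in\bigcap_iQ_i}\max_ig_i(p),\ \min_ib_i\Bigr).
\end{equation}
A simplex formed by the bridge of $A$ and tiles at one of its ends has critical grade $(\max\{\beta_A,\max_ig_i(x_A)\},|A|)$.

The following theorem says that treating the clusters separately loses nothing. We prove it in Section~\ref{sec:layer}.

\begin{theorem}\label{thm:layer}
The projection $(p,t,e)\mapsto p$ is a homotopy equivalence $\LCov(r,k)\to\Cov(r,k)$ for all $r$ and $k$.
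\end{theorem}

\begin{theorem}\label{thm:approx}
The tile nerve is a $(1+\epsilon)$-approximation of the multicover.
\end{theorem}
\begin{proof}
The functorial nerve theorem~\cite[Theorem~3.9]{BKRR} connects a finite union of closed convex sets to its nerve by a zigzag of homotopy equivalences, naturally with respect to inclusions of covers. So $\cN$ is weakly equivalent to $\TCov$. Now apply Theorems~\ref{thm:sandwich} and~\ref{thm:layer}.
\end{proof}

\section{Size}

\begin{theorem}\label{thm:size}
The tile nerve has $O(n\epsilon^{-d})$ simplices, and hence size $O(n\epsilon^{-d})$.
\end{theorem}

We charge simplices to tiles, tiles to cells, and cells to $O(n)$ larger cubes.

\subsection{From simplices to cells}

\begin{lemma}\label{lem:simplices}
The number of simplices is at most a constant times the number of tiles.
\end{lemma}
\begin{proof}
A point lies in the pieces of at most $2^{d+1}$ tiles, so each bridge is in $O(1)$ simplices. Also, every cluster has a tile. Now take a simplex of tiles of a non-singleton cluster, and let $k=\min_ib_i$. Each of its tiles contains the index $k$ or starts at $k+1$. Among those that end at $k$ or start at $k+1$, let $\tau$ have the smallest cube, of side $\ell$.

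Any other tile of the simplex either has side at least $\ell$ or contains both $k$ and $k+1$. In the second case its cube shares a mesh with that of $\tau$, and has side at least $\ell/2$ by Lemma~\ref{lem:balance}. Only $O(1)$ cubes of $K_k$ and $K_{k+1}$ of side at least $\ell/2$ meet the cube of $\tau$. Since $\tau$ determines $k$ up to two choices, it is charged $O(1)$ times.
\end{proof}

For $Z\in\cZ_A$ over $Q$, let $\nu(Z)$ be one plus the number of pairs formed by a child $Q'$ of $Q$ and a flat band of $Q'$ that meets $I(Z)$.

\begin{lemma}\label{lem:tiles}
A non-singleton cluster $A$ has $O(\sum_{Z\in\cZ_A}\nu(Z))$ tiles.
\end{lemma}
\begin{proof}
A tile $(Q',[a,b],g)$ is determined by $Q'$ and $a$, and $a\in I(Z)$ for some $Z\in\cZ_A$ over the parent of $Q'$. By maximality, $a$ is the first index of $I(Z)$, or $a$ is the first index of its band, or $a-1$ is the last index of $I(Z')$ for some $Z'\in\cZ_A$ over $Q'$.
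\end{proof}

\subsection{Active cubes}

A cube $V$ of $A$ is \emph{active} for $A$ if $G_1(c_V)\leq25\ell(V)$.

\begin{lemma}\label{lem:active}
Each dyadic cube is active for at most one cluster, and there are $O(n)$ active cubes.
\end{lemma}
\begin{proof}
Let $V$ have side $R$ and be active for $A$. Then some $x\in A$ has $\norm{x-c_V}\leq25R$ and $\beta(x)\leq25R$, and moreover $R<4dD_A$. Suppose that $V$ is also active for another cluster $A'$, where by symmetry $A\not\subset A'$. Then $x$ is within $50R$ of $A'$, while $\dist(A',X\setminus A')>200dD_{A'}>50R$. So $x\in A'$, and $A'$ lies in the child of $A$ containing $x$. This gives $\beta(x)\geq100dD_{A'}>25R$, a contradiction.

Lemma~\ref{lem:gap} at scale $\min\{25R,D_A\}$ gives a point $y$ with $\norm{x-y}=\Theta(R)$. Hence $E$ has an edge of length $\Theta(R)$ within $O(R)$ of $V$. Each edge arises in this way from $O(1)$ dyadic cubes.
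\end{proof}

Let $Z=Q\times[h,h+\ell)\in\cZ_A$. Let $R$ be the smaller of $\ell_A$ and the least power of two that is at least $h+\ell$. The \emph{home} of $Z$ is the dyadic cube $V\supset Q$ of side $R$. By~\eqref{eq:seed}, some point $(c,G_k(c))$ with $c\in\Omega_A$ is within $6\ell$ of $Z$. So $h\leq10\ell_A$, and with~\eqref{eq:height} we get
\begin{equation}\label{eq:home}
  (h+\ell)/11\leq R\leq2(h+\ell)\leq4\ell/\delta .
\end{equation}
Also $F_1(c_V)\leq(h+7\ell)+(6\ell+R/2)\leq24R$, so every home is active.

Put $\lambda\coloneqq\ell/(\delta R)$, a power of two that is at least $1/4$. Let $k\in I(Z)$ and let $Q'$ be a child of $Q$. By~\eqref{eq:height}, $F_k(c_{Q'})$ and $G_k(c_{Q'})$ are $h+O(\ell)$. If $k$ lies in a flat band of $Q'$, then also $G_k(c_{Q'})\geq15\ell$, so both values are $\Theta(R)$. Therefore
\begin{equation}\label{eq:nu}
\parbox{0.86\textwidth}{the indices $k\in I(Z)$ with $F_k(c_{Q'})$ in a given interval of length $\delta R$ meet $O(1)$ flat bands of $Q'$. In particular $\nu(Z)=O(\lambda)$.}
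\end{equation}

\subsection{The cells of one home}

We need a quantitative form of the classical fact that a convex function is almost affine on most small cubes.

\begin{lemma}\label{lem:convex}
Let $f\colon\R^d\to\R$ be convex and $M$-Lipschitz, and let $V$ be a dyadic cube of side $R$. Summing over the dyadic cubes $Q\subset V$ of side $\ell$,
\[
  \sum_Q\dev(f,13Q)=O\bigl(M\ell(R/\ell)^{d-1}\bigr).
\]
\end{lemma}
\begin{proof}
Let $g$ be an affine function supporting $f$ at $c_Q$. On $13Q$, the nonnegative convex function $f-g$ is largest at a corner $c_Q+v$, with $v\in\{\pm13\ell/2\}^d$. So
\[
  \dev(f,13Q)\leq\sum_v\bigl(f(c_Q+v)-2f(c_Q)+f(c_Q-v)\bigr).
\]
Fix $v$. The centers $c_Q$ split into $O((R/\ell)^{d-1})$ arithmetic progressions with difference $2v$. The first difference $f(p+v)-f(p)$ is nondecreasing as $p$ moves in direction $v$, and its absolute value is at most $13M\ell/2$. The second differences along one progression therefore sum to at most $13M\ell$.
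\end{proof}

Let $w$ be a power of two with $1\leq w\leq1/\delta$. A dyadic cube $W$ is \emph{$w$-simple} if all but at most $2w$ of its points of $X$ lie in a cube of side at most $(w\delta)^2\ell(W)$. Every cube is $(1/\delta)$-simple. For an active cube $V$ of side $R$, let $w(V)$ be the least $w$ for which all dyadic cubes of side $R$ within $20dR$ of $V$ are $w$-simple.

\begin{lemma}\label{lem:local}
Let $V$ be active and $w=w(V)$. The sum of $\nu(Z)$ over the cells with home $V$ is
\[
  O\bigl(\delta^{-d}(1+w(w\delta)^{1/4})\bigr).
\]
\end{lemma}
\begin{proof}
Let $A$ be the cluster for which $V$ is active, and call $x\in A$ \emph{near} if it is within $20dR$ of $V$. The near points consist of $O(w)$ \emph{light} points, together with \emph{heavy} points that lie in $O(1)$ cubes of side $(w\delta)^2R$.

There are $O(1)$ cells with $\ell\geq R/200$, and each has $\nu(Z)=O(1/\delta)$. So let $Z=Q\times[h,h+\ell)$ have $\ell<R/200$. The seed in~\eqref{eq:seed} comes from a rough band $[a,b]$ of a cube $Q'\subset13Q$ of side at most $\ell$. By Lemma~\ref{lem:band}(3), $\rho=G_a(c_{Q'})$ is within $8\ell$ of $h$, and so $\rho\geq R/4\geq30\ell$. By Lemma~\ref{lem:band}(2), one of the indices $j\in\{a,b\}$ satisfies
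\begin{equation}\label{eq:witness}
  \dev(F_j,13Q)\geq\delta R/4,\qquad|F_j-h|\leq22\ell\ \text{ on }13Q .
\end{equation}
On $13Q$ we have $F_j\leq12R$, whereas $u_x\geq19R$ if $x$ is not near.

\emph{The case $d\geq2$.} Fix $\ell$, so that there are $(\lambda\delta)^{-d}$ choices of $Q$. Call $Z$ \emph{heavy} if $|u_x(c_Q)-h|\leq30\ell$ for some heavy point $x$. These values $u_x(c_Q)$ lie in $O(1)$ intervals of length $(w\delta)^2R$. So each $Q$ has $O(1+w^2\delta)$ heavy cells.

Suppose that $Z$ is not heavy. For each $x\in A$ that is not light, $u_x$ then stays strictly above or strictly below $F_j$ throughout $13Q$. Hence, for some $i$, the function $F_j$ agrees on $13Q$ with the pointwise $i$th smallest $H_i$ of the functions $u_x$ with $x$ light. By~\eqref{eq:witness}, the pair $(Q,i)$ determines $Z$ up to $O(1)$ choices.

For any $s$, the sum of the $s$ largest light functions is a maximum of sums of convex functions. It is therefore convex, and it is $O(w)$-Lipschitz. Each $H_i$ is a difference of two such sums. By Lemma~\ref{lem:convex}, the fraction of cubes $Q$ with $\dev(H_i,13Q)\geq\delta R/4$ is $O(w\delta\lambda^2)$. Being at most $1$, it is also $O((w\delta\lambda^2)^{1/4})$.

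There are $O(w)$ choices of $i$, and $w^2\delta\leq w(w\delta)^{1/4}$. So the number of cells of side $\ell$ is
\[
  O\bigl((\lambda\delta)^{-d}\lambda^{1/2}(1+w(w\delta)^{1/4})\bigr).
\]
Multiply by $\nu(Z)=O(\lambda)$. The sum of $\lambda^{3/2-d}$ over the powers of two $\lambda\geq1/4$ converges, which proves the bound.

\emph{The case $d=1$.} The graph of $u_x$ lies on the three lines $r=p-x$, $r=x-p$ and $r=\beta(x)$. The near points are covered by $O(w)$ intervals of length $\delta R$. By~\eqref{eq:beta}, their lines are covered by $O(w)$ strips of vertical width $\delta R\leq4\ell$ and slope $0$ or $\pm1$.

Say that a strip \emph{visits} $Z$ if it passes within $30\ell$ of $Z$. Since $F_j$ is not affine on $13Q$, strips of two different slopes visit $Z$. By~\eqref{eq:nu}, $\nu(Z)$ is at most a constant times the number of visiting strips. Two strips of different slopes visit $O(1)$ common cells of side $\ell$. Thus each strip visits $O(\min\{w,R/\ell\})$ of our cells of side $\ell$. As $R/\ell\leq4/\delta$, the total over all strips and sides is
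\[
  O\bigl(w^2\log(2/(w\delta))\bigr)=O\bigl(\delta^{-1}w(w\delta)^{1/4}\bigr).\qedhere
\]
\end{proof}

\subsection{Summing over the homes}

Order $X$ so that the points in each dyadic cube are consecutive, as in the usual Z-order.

\begin{lemma}\label{lem:simple}
The number of dyadic cubes that are not $w$-simple is $O\bigl(\frac nw\log\frac2{w\delta}\bigr)$.
\end{lemma}
\begin{proof}
Mark every $w$th point. A cube $W$ with at most one marked point has fewer than $2w$ points, so it is $w$-simple. Otherwise, let $W^*$ be the smallest dyadic cube containing the marked points of $W$. The points of $W\setminus W^*$ form at most two unmarked intervals of the order, so there are fewer than $2w$ of them. If $W$ is not $w$-simple, it follows that $\ell(W^*)>(w\delta)^2\ell(W)$. Now $W^*$ is the smallest dyadic cube containing some two consecutive marked points. This leaves at most $n/w$ choices for $W^*$, and $O(\log\frac2{w\delta})$ choices for its ancestor $W$.
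\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
If $w(V)=2w$, then one of the $O(1)$ cubes around $V$ is not $w$-simple. By Lemmas~\ref{lem:active}, \ref{lem:local} and~\ref{lem:simple},
\[
  \sum_A\sum_{Z\in\cZ_A}\nu(Z)
  =O\Bigl(\delta^{-d}\Bigl(n+\sum_w\frac nw\log\frac2{w\delta}\cdot w(w\delta)^{1/4}\Bigr)\Bigr)
  =O(n\delta^{-d}),
\]
since $w\delta$ runs over powers of two that are at most $1$. The singleton clusters add $n$ tiles. Lemmas~\ref{lem:simplices} and~\ref{lem:tiles} finish the proof.
\end{proof}

\section{Computation}\label{sec:computation}

We use the model customary for quadtrees~\cite[Chapter~2]{HarPeled}. It is a real RAM in which rounding to dyadic grids, integer logarithms and comparisons in the Z-order take constant time. We assume the same for evaluating the norm.

\begin{theorem}\label{thm:time}
For a suitable choice of the functions $G_k$, the tile nerve and its critical grades can be computed in time $O(n\epsilon^{-d}(\log n+\log^3(2/\epsilon)))$.
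\end{theorem}

The three subsections below give the algorithm and prove the bound.

\subsection{Clusters}

Two points of a cluster $A\neq X$ are joined in $E$ by a path of length at most $2D_A<5\beta_A$. So $A$ occurs as a component in Kruskal's algorithm on $E$, and the edge that next merges it has length $5\beta_A$. Maintaining bounding boxes, we find all clusters in time $O(n\log n)$. With the leaves of the cluster tree listed in order, a binary search decides whether $x\in A$ and finds $\beta(x)$. We also sort $X$ in Z-order.

\subsection{Tables of distances}

For a power of two $s$, let $p^s$ be the center of the dyadic cube of side $s$ containing $p$. Put
\[
  v_s\coloneqq\max\{\norm{p^s-x^s},\beta(x)\}+s,
\]
so that $u_x(p)\leq v_s\leq u_x(p)+2s$. Define $\tilde u_x(p)\coloneqq v_s$ for the largest $s$ with $v_s\geq4s/\delta$. This $s$ satisfies $2s/\delta\leq u_x(p)<8s/\delta$. Hence it can be found in constant time, and $u_x\leq\tilde u_x\leq(1+\delta)u_x$. We take $G_k$ to be the $k$th smallest of the $\tilde u_x$.

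Let $V$ be active for $A$, with side $R$, and let $C$ be a large constant power of two. The \emph{table} of $V$ holds the functions $G_k$ on $V$, truncated to the range $[R/C,CR]$. Call the dyadic cubes of side $s_0\coloneqq\delta R/(16C)$ \emph{pixels}.

The truncated value of $\tilde u_x(p)$ depends only on the pixels of $p$ and $x$. Indeed, if the selected $s$ is less than $s_0$, then $\tilde u_x(p)<R/C$. For $s\geq s_0$, the pixels determine $p^s$ and $x^s$. Finally, if a pixel meets two children of $A$, then $\beta(x)\leq s_0$ for all its points, which is too small to affect the test $v_s\geq4s/\delta$ or a value that passes it. Note also that a pixel meeting $A$ contains no other points of $X$, by~\eqref{eq:sep}.

Let $m_V=O(\delta^{-d})$ be the number of pixels within $2dCR$ of $V$ that meet $X$. Points farther away do not affect the table. We list these pixels, each with a representative and a count, by $O(m_V)$ binary searches. For each of the $O(\delta^{-d})$ pixels meeting $V$, we then sort $m_V$ weighted values. This gives the table, in which a query takes time $O(\log(1/\delta))$.

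The roots are active, as is the parent of any active non-root cube. So the tables let us find all active cubes from the top down. Moreover,
\begin{equation}\label{eq:pixels}
  \sum_Vm_V=O(n\log(1/\delta)).
\end{equation}
To see this, cover the pixels counted by $m_V$ with $O(1)$ dyadic cubes $W$ of side $R$. Each $W$ is used $O(1)$ times. The number of occupied pixels in $W$ is at most one plus the number of pairs in $W$ that are consecutive in Z-order and lie in different pixels. The smallest dyadic cube containing such a pair has side in $(s_0,R]$, so each pair is counted for $O(\log(1/\delta))$ cubes $W$.

\subsection{Tiles and simplices}

For each active $V$ and each cube $Q\subset V$ with $\ell(Q)\geq\delta R/8$, we test the bands of $Q$ whose value $\rho$ lies in $[4R/C,CR/4]$. There are at most $m_V$ of them. If $\rho\geq30\ell(Q)$, the truncation does not affect $G_a$ and $G_b$ on $Q$. Since these functions are constant on pixels, finding a label is a linear program with $d+1$ variables and $O((\ell(Q)/s_0)^d)$ constraints. It can be solved in linear time~\cite{Megiddo}. There are $O(\log(1/\delta))$ possible sides, so with the table queries this takes time $O(\delta^{-d}m_V\log^2(1/\delta))$. By~\eqref{eq:pixels}, the total is $O(n\delta^{-d}\log^3(1/\delta))$.

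For $C$ large enough, \eqref{eq:home} shows that these tests reveal every seed of positive height with home $V$. The only cell of height $0$ with home $V$ is $V\times[0,R)$, which is a seed exactly when $G_1(c_V)<R$. The tests also provide all the flat bands counted by $\nu(Z)$, with labels, because their values are $\Theta(R)$.

Let $N\coloneqq n\delta^{-d}$. We generate the $O(N)$ cells from the seeds using a search tree, and read each $I(Z)$ from the table of its home. Sorting the endpoints of these intervals and of the flat bands gives the tiles in time $O(N\log N)$.

Finally, for each cluster we sweep over the indices at which tiles start or end, keeping the current meshes $K_k$ and $K_{k+1}$ in search trees in Z-order. For each tile, $O(1)$ point locations find the candidates described in the proof of Lemma~\ref{lem:simplices}. The same applies to the ends of the bridges. Each grade~\eqref{eq:grade} is a linear program of constant size. This again takes time $O(N\log N)$, which completes the proof of Theorem~\ref{thm:time}.

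\section{The layered multicover}\label{sec:layer}

We now prove Theorem~\ref{thm:layer}. Write $\Cov_Y$ for the multicover of a subset $Y\subset X$. We use one observation twice. If $Y\subset A$ and $r\geq D_A$, then every ball $B(y,r)$ with $y\in Y$ contains $x_A$. So $\Cov_Y(r,k)$ is star-shaped around $x_A$ for $k\leq|Y|$, and is empty otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Fix $(r,k)$. For a cluster $A$, let $T_A$ be the union of $L_A(r,k)$ with the sets $L_{A'}(r,k)$ and the bridge pieces of all proper descendants $A'$. It is compact and projects into $\Cov_A(r,k)$. We show by induction on the cluster tree that this projection is a homotopy equivalence. For a singleton this is clear.

Let $|A|\geq2$, and let $Y$ be the union of the children $A'$ with $\beta_{A'}\leq r$. By~\eqref{eq:sep}, the $r$-balls around any other child are disjoint from those around the rest of $A$. Hence
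\[
  \Cov_A(r,k)=\Cov_Y(r,k)\sqcup\bigsqcup_{\beta_{A'}>r}\Cov_{A'}(r,k).
\]

Consider a child $A'$ with $\beta_{A'}\leq r$. If $k>|A'|$, then $T_{A'}$ and the bridge piece of $A'$ are empty. Otherwise $T_{A'}$ is contractible, by induction and the observation. The bridge joins $T_{A'}$ to $L_A(r,k)$, because $F^{A'}_{|A'|}(x_{A'})$ and $F^A_{|A'|}(x_{A'})$ are both at most $\beta_{A'}$. A contractible space with a segment attached deformation retracts to the free end of the segment. Therefore $T_A$ deformation retracts to
\[
  L_A(r,k)\sqcup\bigsqcup_{\beta_{A'}>r}T_{A'} .
\]

By induction, it remains to compare $L_A(r,k)$ with $\Cov_Y(r,k)$. Since $F_j$ is nondecreasing in $j$, lowering $t$ to $k$ is a deformation retraction of $L_A(r,k)$ onto a copy of $\Omega_A\cap\Cov_Y(r,k)$. For $r\leq D_A$ this set is all of $\Cov_Y(r,k)$. For $r>D_A$, the two sets are both star-shaped around $x_A$ or both empty. In each case the projection is a homotopy equivalence.
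\end{proof}

\section{A matching lower bound}

Let $\mathcal F$ be a bifiltration whose maps are inclusions, and let $c\geq1$. A \emph{$c$-peak of order $k$} is a path component of some $\mathcal F(c^2r,k)$ that meets $\mathcal F(r,k)$ and misses $\mathcal F(c^2r,k+1)$. The next lemma is a variant of the factorization argument of~\cite{LM,McCabe}.

\begin{lemma}\label{lem:peaks}
Suppose that $\mathcal F$ has a family of $M$ $c$-peaks in which any two of the same order are disjoint. Then every simplicial $c$-approximation $\mathcal G$ of $\mathcal F$ has size at least $M$.
\end{lemma}
\begin{proof}
The sets of path components $\pi_0\mathcal F$ and $\pi_0\mathcal G$ are $c$-interleaved. Take a peak $\Pi$ with parameters $(r,k)$, and a component of $\mathcal F(r,k)$ inside it. Its image in $\pi_0\mathcal G(cr,k)$ contains a vertex $v$, which has a critical grade $(s,l)$ with $s\leq cr$ and $l\geq k$. The interleaving sends the component of $v$ in $\mathcal G(s,l)$ to a component of $\mathcal F(cs,l)$, and by naturality this component lies in $\Pi$. As $\Pi$ misses $\mathcal F(c^2r,k+1)$, we get $l=k$. Thus the vertex $v$ with its critical grade $(s,l)$ determines both the order of $\Pi$ and a nonempty subset of $\Pi$. Different peaks in the family therefore give different pairs.
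\end{proof}

\begin{theorem}\label{thm:lower}
For every norm on $\R^d$, every $n$ and every $0<\epsilon\leq1$, there is a set of $n$ points in general position such that every simplicial $(1+\epsilon)$-approximation of its multicover has size $\Omega(n\min\{n,1/\epsilon\}^d)$.
\end{theorem}
\begin{proof}
Choose distinct unit vectors $v_1,\dots,v_s$, with $s\leq17^d$, such that every unit vector is within $1/8$ of one of them. Let
\[
  m\coloneqq\lfloor\min\{n/s,\ 1/(8000\epsilon)\}\rfloor .
\]
If $m<12$, it suffices to note that the points of any set are $n$ disjoint peaks, with $r=0$ and $k=1$. So assume $m\geq12$ and put $\eta\coloneqq1/(100m)$. With independent uniform $t_i\in[0,1)$, we place $m$ points on each of $s$ rays:
\[
  -(1+(j+t_i)\eta)v_i,\qquad0\leq j<m,\quad1\leq i\leq s .
\]

Let $P$ be a maximal $\eta$-separated subset of $B(0,1/400)$. By volume, $|P|\geq(m/4)^d$. A \emph{candidate} is a pair $(p,r)$ with $p\in P$ and $r=1+l\eta$, for an integer $l\in[m/3,2m/3]$. It is \emph{good} if every ray has a point $y_i$ with $r-\eta/20\leq\norm{p-y_i}\leq r$.

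The function $t\mapsto\norm{p+tv_i}$ is convex, $1$-Lipschitz and within $1/400$ of $t$. So its slopes lie in $[1/2,1]$ for $t\geq1$. It takes values in $[r-\eta/20,r]$ on an interval of length at least $\eta/20$ inside $[1,1+m\eta)$. Hence each candidate is good with probability at least $20^{-s}$. We fix the $t_i$ so that $\Omega(m^{d+1})$ candidates are good.

Let $(p,r)$ be good, let $k$ be the number of points in $B(p,r)$, and put $O\coloneqq B(p,\eta/4)$ and $r'\coloneqq r+\eta/20$. By the bound on the slopes, every other point is at distance at least $r-\eta/20+\eta/2$ from $p$, and so at distance more than $r'$ from $O$. Thus $O$ misses $\Cov(r',k+1)$.

Next let $q$ lie on the boundary of $O$, and put $y=q-p$. Choose $v_i$ within $1/8$ of $y/\norm y$ and put $z=p-y_i$. Then $z/\norm z$ is also within $1/8$ of $v_i$. Writing
\[
  q-y_i=\Bigl(1+\frac{\norm y}{\norm z}\Bigr)z+\norm y\Bigl(\frac y{\norm y}-\frac z{\norm z}\Bigr),
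\]
we get $\norm{q-y_i}\geq\norm z+\frac34\norm y\geq r-\eta/20+3\eta/16>r'$. So the boundary of $O$ misses $\Cov(r',k)$.

The choice of $m$ gives $(1+\epsilon)^2r<r+4\epsilon\leq r'$. The component of $p$ in $\Cov((1+\epsilon)^2r,k)$ is therefore a $(1+\epsilon)$-peak contained in $O$. Good candidates with different $p$ give disjoint peaks, and those with the same $p$ give different orders.

Take $\lfloor n/(sm)\rfloor$ far-apart copies of the configuration, and put any remaining points far from all of them. This gives $\Omega(nm^d)$ peaks to which Lemma~\ref{lem:peaks} applies. After a slight increase of each $r$, the peaks survive any small perturbation of the points, so we may assume general position.
\end{proof}

An exact model is a $(1+\epsilon)$-approximation for every $\epsilon$. Taking $\epsilon=1/n$ shows that exact simplicial models of the multicover have worst-case size $\Omega(n^{d+1})$.

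\section{Subdivision Rips}\label{sec:rips}

The \emph{subdivision Rips bifiltration} of a finite metric space assigns to $(r,k)$ the order complex of the poset of subsets with at least $k$ points and diameter at most $2r$. The space has \emph{doubling dimension} at most $d$ if every ball can be covered by $2^d$ balls of half the radius.

In this setting, the packing argument of~\cite{Alonso} bounds each fixed skeleton of Alonso's approximation by $n\,2^{O(\epsilon^{-d})}$. We show that this exponent has the right order. As in~\cite{LM,McCabe}, the obstruction is a complete multipartite graph, which we realize here in a doubling metric.

\begin{theorem}
Let $d\geq1$ be an integer, let $0<\epsilon\leq1/24$, and let $n\geq2(6\epsilon)^{-d}$. There are an integer $m\geq(12\epsilon)^{-d}$ and an $n$-point metric space of doubling dimension at most $d$ such that every simplicial $(1+\epsilon)$-approximation of its subdivision Rips bifiltration has size at least $n\,2^m/(4m)$. This holds already for the $0$-skeleton.
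\end{theorem}
\begin{proof}
Let $h\geq1$ be the largest integer with $\eta\coloneqq2^{-h-1}>3\epsilon$, and put $m\coloneqq2^{dh}$. Then $(12\epsilon)^{-d}\leq m\leq n/2$. Consider the $m$ words of length $h$ over $2^d$ letters. Give two distinct words the distance $2^{-j-2}$, where $j$ is the length of their longest common prefix. These distances lie in $[\eta,1/4]$.

A \emph{block} consists of two copies of this space. Points in different copies are at distance $1+\eta$ if they are the same word, and at distance $1$ otherwise. Take $\lfloor n/(2m)\rfloor$ blocks and treat the remaining points as one-point blocks. Put the $i$th and $j$th blocks at distance $4^j$ for $1\leq i<j$. This defines a metric.

A ball of radius less than $1$ consists of the words in one copy with a given prefix, and we cover it by splitting according to the next letter. A larger ball inside one block is covered by the two copies. A ball that meets several blocks is covered by the last of them and the union of all earlier blocks. In each case we use at most $2^d$ sets whose diameter is at most half the radius. So the doubling dimension is at most $d$.

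Since $(1+\epsilon)^2<1+\eta$, a set of diameter at most $(1+\epsilon)^2$ lies in one block and contains each word at most once. In particular it has at most $m$ points. Each full block has $2^m$ subsets that contain every word exactly once, and their diameters are at most $1$. They are isolated vertices at grade $((1+\epsilon)^2/2,m)$, and hence disjoint $(1+\epsilon)$-peaks of order $m$, with $r=1/2$. Now apply Lemma~\ref{lem:peaks}, whose proof counts only critical grades of vertices.
\end{proof}

\end{document}
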